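\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\ee}{\epsilon}
\newenvironment{pf}{\par\noindent Proof:\ }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf COUNTING THE TREES OF THE UNIFORM SPANNING FOREST
WITHOUT ERASING LOOPS}\\[1ex]
Running Head: SPANNING FORESTS BY A FIRST MOMENT\\[4ex]
Claude. Autonomous unpublished manuscript
\end{center}

\vfill

\noindent{\bf ABSTRACT:}\\
Pemantle (1991) proved that the uniform spanning trees of large boxes in
$\Z^d$ have a weak limit, which is a one-ended tree for $2\le d\le4$ and a
forest of infinitely many trees, each with at most two ends, for $d\ge5$.
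In the second case $v$ and $w$ share a tree with probability of order
$|v-w|^{4-d}$. A short proof of all this is given, using no loop-erased
walk, no sampling algorithm and no second moment of intersections. The main
step is one lower bound on the connection probability, valid whenever the
forest has a chance of being disconnected. This bound is infinite in
dimensions three and four, and has the correct order in all higher
dimensions.

\vfill
\end{titlepage}

\section{Introduction}\label{intro}

Throughout, $d\ge2$ and $\Z^d$ carries its nearest neighbor edges. Write
$|x|$ for the Euclidean norm and $B_n$ for the subgraph induced on
$[-n,n]^d$. A random subgraph is identified with its set of edges, and weak
convergence means convergence of the probability of each event that depends
on finitely many edges. The notation $v\con w$ says that $v$ and $w$ are in
the same component. An infinite tree has $k$ {\em ends} if exactly $k$
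infinite self-avoiding paths start at any given vertex. The letters $c$ and
$C$ denote positive finite constants, which may change from line to line.

Pemantle (1991) showed that the uniform spanning tree of $B_n$ converges
weakly to a random spanning forest of $\Z^d$, with a law $\mu$ that does not
depend on the use of boxes. He then determined its shape. For $d\le4$ it is
a single tree with one end. For $d\ge5$ it has infinitely many trees, each
with one or two ends, and $\P(v\con w)$ lies between two constant multiples
of $|v-w|^{4-d}$. The purpose of this paper is to give a simpler proof of
these statements.

The hard parts are connectedness for $d=3,4$ and the lower bound for
$d\ge5$. Pemantle reduced them to the question of whether a simple random
walk (SRW) hits an independent loop-erased walk, and then applied estimates
of Lawler. In the standard proof today (see Lyons and Peres 2016,
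Chapter~10) the reduction is made by the algorithm of Wilson (1996), as
extended to infinite graphs by Benjamini, Lyons, Peres and Schramm (2001).
The question is then answered by the method of Lyons, Peres and Schramm
(2003). One bounds the second moment of the number of intersections of two
SRW's, exchanges their continuations after an intersection in order to pass
to the loop-erasure, and finishes with a zero-one law. The lower bound for
$d\ge5$ takes a further second moment computation (Benjamini, Kesten, Peres
and Schramm 2004, Section~4). For a recent use of the same scheme see Cai
(2026).

The proof below never considers the intersections of two SRW's or the
loop-erasure of one. It rests on the fact that the path in the forest from a
vertex to infinity joins other such paths according to the hitting
distribution of SRW. Suppose the forest can be disconnected. Then with
positive probability a SRW from the origin escapes from two disjoint paths
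of the forest, one of which starts at the origin. Reversing this walk and
making a last exit decomposition gives
\begin{equation}\label{main}
\P(0\con u)\ \ge\ c\sum_{n\ge1}\bigl(|u|+\sqrt n\,\bigr)^{2-d}
\qquad\mbox{for all }u\in\Z^d .
\end{equation}
For $d=3,4$ the series diverges, so the supposition was false. For $d\ge5$
the series is the required lower bound.

Section~\ref{finite} constructs $\mu$ and proves the fact about hitting
distributions. A reader who knows Wilson's algorithm rooted at infinity will
recognize Theorem~\ref{oriented} as a consequence of it, and may go from its
statement straight to Section~\ref{escape}. That section contains the new
argument. The conclusions are drawn in Section~\ref{shape}. Besides textbook
facts such as the recurrence of planar SRW and the Hewitt--Savage zero-one
law, two results are quoted. One is the transfer current formula, which is
stated in Section~\ref{finite} and serves only to show that $\mu$ exists.
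The other concerns the expected number $G(x)=G(-x)$ of visits to $x$ by SRW
from the origin (Lawler and Limic 2010, Theorem~4.3.1):
\begin{equation}\label{green}
c\,(1+|x|)^{2-d}\le G(x)\le C\,(1+|x|)^{2-d}\qquad(d\ge3).
\end{equation}

\medskip\noindent{\bf Acknowledgement of sources:}
The idea of controlling a three-path non-intersection event by last exits
and time reversal is Lawler's. See Lawler (1991, Chapter~3) for SRW, and
Lawler, Sun and Wu (2019) for sharp results on loop-erased walk in $\Z^4$.
Section~\ref{escape} applies a crude form of this idea directly to the
forest. The equality in Lemma~\ref{hit} is a classical tree formula going
back to Kirchhoff (see Pitman and Tang 2018), and moving a single oriented
edge, as in its proof, is the basic step in Hutchcroft (2016). The proofs of
Theorems~\ref{limit} and~\ref{ends} adapt arguments of Pemantle (1991) and
of Benjamini, Lyons, Peres and Schramm (2001). The latter paper shows that
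the trees have one end for $d\ge5$ as well; that refinement is not reproved
here.

\section{Spanning trees, currents and hitting distributions}\label{finite}

Finite graphs are assumed connected and may have parallel edges. Say that a
sequence of finite graphs $H_n$ {\em approaches} $\Z^d$ if each vertex of
$\Z^d$ is, for all large $n$, a vertex of $H_n$ with the same edges and
neighbors as in $\Z^d$. The boxes $B_n$ are an example, as is any sequence
of connected subgraphs exhausting $\Z^d$. Another example is given by large
{\em wired} boxes, in which all the vertices outside the box are merged into
one and the resulting loops are discarded.

Give each edge of a finite graph unit resistance and an arbitrary
orientation. Let $i^e(e')$ be the current along $e'$ when a unit current
enters at the tail of $e$ and leaves at its head. The transfer current
formula (Burton and Pemantle 1993) says that the uniform spanning tree
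contains the distinct edges $e_1,\dots,e_k$ with probability
$\det[\,i^{e_j}(e_l)\,]_{j,l\le k}$.

\begin{thm}\label{limit}
There is a measure $\mu$ such that the uniform spanning tree of $H_n$
converges weakly to $\mu$ whenever $H_n$ approaches $\Z^d$. It is
translation invariant, and is carried by spanning forests whose components
are all infinite.
\end{thm}

\begin{pf}
Fix an edge $e$ from $x$ to $y$, and let $V_n$ be the voltage of the current
$i^e$ in $H_n$, normalized by $V_n(0)=0$. The sum of the squared currents is
the effective resistance between $x$ and $y$, which is at most $1$. Hence
$V_n$ is bounded at each vertex of $\Z^d$. Any subsequential pointwise limit
$V$ has square summable increments over the edges of $\Z^d$, and satisfies
\[
V(0)=0,\qquad \sum_{w\sim z}\bigl(V(z)-V(w)\bigr)
=\one_{\{z=x\}}-\one_{\{z=y\}} .
\]
The difference $D$ of two functions with these properties is harmonic. For
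each unit vector $s$, the function $D(\cdot+s)-D(\cdot)$ is harmonic and
tends to zero at infinity, so it vanishes by the maximum principle. Thus
$D=0$, and the currents converge to limits that do not depend on the
sequence $H_n$. By the transfer current formula and inclusion-exclusion, the
same is true of the probability of each event depending on finitely many
edges. This defines $\mu$.

Translates of the $H_n$ also approach $\Z^d$, which gives invariance.
Containing a given cycle, and having a given finite set as a component, are
events that depend on finitely many edges and are impossible in $H_n$ for
large $n$. They are therefore $\mu$-null.
\end{pf}

Now choose a root in a finite graph and direct the uniform spanning tree
toward it. Each vertex $z$ other than the root has one outgoing edge, its
{\em arrow}. The path $\Gamma_z$ that starts at $z$ and follows the arrows
is the {\em future} of $z$; the same symbol denotes its vertex set. A path
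{\em enters $K$ at $x$} if $x$ is its first vertex in the set $K$. It does
so {\em within $\Lambda$} if, in addition, all its earlier vertices are in
$\Lambda$. Under $\P_z$, the path $X$ is a SRW from $z$, and any set $K$
appearing in the event is held fixed.

\begin{lem}\label{hit}
Let $a,b,x,z$ be vertices of a finite rooted graph, let $\Lambda$ be a set
of vertices, and put $K=\Gamma_a\cup\Gamma_b$. Then
\[
\P(\Gamma_z\mbox{ enters $K$ at $x$ within }\Lambda\mid\Gamma_a,\Gamma_b)
\ \ge\ \P_z(X\mbox{ enters $K$ at $x$ within }\Lambda),
\]
with equality when $\Lambda$ is the whole vertex set.
\end{lem}

\begin{pf}
Condition on $\Gamma_a$ and $\Gamma_b$, and let $I(z)$ be the indicator of
the event on the left. As functions of $z$, the two sides agree outside
$\Lambda\setminus K$, and the right side is harmonic on $\Lambda\setminus K$.
By the maximum principle it is enough to show that the left side is
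superharmonic there.

Take $z\in\Lambda\setminus K$ and condition further on all the arrows except
that of $z$. Call an edge from $z$ to $w$ {\em allowed} if the arrows do not
lead from $w$ to $z$. The arrow of $z$ is uniform among the allowed edges.
For an allowed edge, $I(w)$ is already determined, and $I(z)=I(w)$ if that
edge is chosen. So the conditional mean of $I(z)$ is the average of $I(w)$
over the allowed edges. For any other edge, $\Gamma_w$ passes through $z$,
and does so before reaching $K$ because no arrow leads out of $K$. Hence
$I(w)\le I(z)$ for these edges. The conditional mean of $I(z)$ is therefore
at least that of the average of $I(w)$ over all edges at $z$, which proves
superharmonicity.

When $\Lambda$ is the whole vertex set, both sides sum to $1$ over $x$, so
they are equal.
\end{pf}

In transient dimensions the lemma survives the passage to the limit, with
the root at infinity.

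\begin{thm}\label{oriented}
Let $d\ge3$. There is a translation invariant random choice of one arrow at
each vertex of $\Z^d$, with no directed cycles, whose edges have law $\mu$
and whose futures have the following properties. For all vertices $a,b,x,z$,
with $K=\Gamma_a\cup\Gamma_b$,
\begin{align}
\P(x\in\Gamma_z)&\le G(x-z),\label{visit}\\
\P(\Gamma_z\mbox{ enters $K$ at }x\mid\Gamma_a,\Gamma_b)
&=\P_z(X\mbox{ enters $K$ at }x).\label{harm}
\end{align}
\end{thm}

\begin{pf}
Choose $U_n$ uniformly in $B_n$. Let $F^n$ be the arrows of the uniform
spanning tree of the wired box $U_n+B_{2n}$, rooted at the merged vertex.
Vertices outside the box get no arrow. By compactness and Skorokhod's
representation, pass to a subsequence along which each arrow of $F^n$ almost
surely agrees, for large $n$, with that of a limit $F$. The box contains
$B_n$, so every vertex has an arrow in $F$, and $F$ has no directed cycles.
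A unit translation changes the law of $F^n$ by at most $1/(2n+1)$ in total
variation, so $F$ is invariant. The wired boxes approach $\Z^d$ however the
shifts are chosen, so the edges of $F$ have law $\mu$.

Take $R$ so large that $a,b,x,z\in B_R$. Let $E$ be the event that
$\Gamma_z$ enters $K$ at $x$, and $E_R$ the event that it does so within
$B_R$. Let $h(K)$ and $h_R(K)$ be the corresponding probabilities for SRW on
$\Z^d$ from $z$. A superscript $n$ will refer to $F^n$. Let $\ee_R$ be the
probability that SRW from $z$ leaves $B_R$ and later visits $x$, so that
$\ee_R\to0$ by transience. For $n>R$, Lemma~\ref{hit} gives
\begin{equation}\label{sandwich}
h_R(K^n)\le\P(E^n_R\mid\Gamma^n_a,\Gamma^n_b)
\le\P(E^n\mid\Gamma^n_a,\Gamma^n_b)\le h_R(K^n)+\ee_R .
\end{equation}

First let $a=b=x$. Then $E^n$ is the event $\{x\in\Gamma_z^n\}$, whose
probability is at most $G(x-z)$ by Lemma~\ref{hit}. In this case $E^n_R$
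depends only on the arrows in $B_R$, and $\P(E^n\setminus E^n_R)\le\ee_R$ by
(\ref{sandwich}). Also $E_R\uparrow E$. It follows that
$\one_{\{x\in\Gamma^n_z\}}\to\one_{\{x\in\Gamma_z\}}$ in probability, for
every $x$ and $z$. This proves (\ref{visit}).

For general $a$ and $b$, the same convergence shows that
$K^n\cap B_R=K\cap B_R$ with probability tending to $1$. This set and the
arrows in $B_R$ determine both $E_R$ and $h_R(K)$. So if $D$ is an event
depending on finitely many steps of $\Gamma_a$ and $\Gamma_b$, the limit of
(\ref{sandwich}) as $n\to\infty$ yields
\[
0\le\P(E_R\cap D)-\E[\,h_R(K)\one_D\,]\le\ee_R .
\]
Letting $R\to\infty$ gives $\P(E\cap D)=\E[\,h(K)\one_D\,]$, which is
(\ref{harm}).
\end{pf}

Two vertices are in the same tree exactly when their futures meet. Taking
$a=b$ in (\ref{harm}) and summing over $x$ therefore gives
\begin{equation}\label{join}
\P(z\con a\mid\Gamma_a)=\P_z(X\mbox{ hits }\Gamma_a).
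\end{equation}

\section{Escaping from two trees}\label{escape}

In this section $d\ge3$ and the forest is oriented as in
Theorem~\ref{oriented}. Let $Z$ be a SRW from the origin, independent of the
forest. For $b\ne0$ define the event
\[
A_b=\{\,0\ncon b,\mbox{ and }Z(n)\notin\Gamma_0\cup\Gamma_b
\mbox{ for all }n\ge1\,\}.
\]
The first lemma says that one of these events is possible unless the forest
is connected. The second says that each of them forces many connections.

\begin{lem}\label{arms}
If the forest is disconnected with positive probability, then $\P(A_b)>0$
for some $b\neq0$.
\end{lem}

\begin{pf}
For a fixed set of vertices, the probability that SRW visits it infinitely
often is $0$ or $1$ by the Hewitt--Savage law. This probability is harmonic
in the starting point, so it is the same for all starting points. Call the
set {\em transient} if the probability is $0$. A union of two transient sets
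is transient, and a set that is not transient is almost surely hit from
everywhere.

Choose $v$ and $w$ with $\P(v\ncon w)>0$. By (\ref{join}), almost surely on
$\{v\ncon w\}$ both $\Gamma_v$ and $\Gamma_w$ are transient, and hence so is
their union $K$. A walk from $v$ then has a last visit to $K$. So there is
an $x\in K$ from which SRW has a positive chance of never returning to $K$.
Let $y$ be the one of $v,w$ that is not in the tree of $x$. Then $x\ncon y$
and $\Gamma_x\cup\Gamma_y\subseteq K$. There are only countably many pairs
$(x,y)$, so some fixed pair arises in this way with positive probability.
Translate by $-x$ and take $b=y-x$.
\end{pf}

\begin{lem}\label{first}
For each $b\ne0$ there is a $c_b>0$ such that, for all $u\in\Z^d$,
\[
\P(0\con u)\ \ge\ c_b\sum_{n\ge0}\E\bigl[\,\one_{A_b}\,G(u+Z(n))\,\bigr].
\]
\end{lem}

\begin{pf}
Fix $r\ge1$ with $p=\P(Z(r)=b)>0$. Let $Y$ be a SRW from $u$, independent of
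the forest. Call a time $m$ {\em late} if $Y(m)\in\Gamma_0$ and
$Y(j)\notin\Gamma_0$ for all $j\ge m+r$. Two late times differ by less than
$r$, so there are at most $r$ of them. There are none unless $Y$ hits
$\Gamma_0$, which by (\ref{join}) has probability $\P(0\con u)$.

One way for $m$ to be late is for $Y$ to be at some $x\in\Gamma_0$ at time
$m$, to be at $x+b$ at time $m+r$, and to avoid $\Gamma_0$ from then on.
Given $\Gamma_0$, a walk from $x+b$ avoids $\Gamma_0$ with probability
$\P(x+b\ncon0\mid\Gamma_0)$, again by (\ref{join}). Summing over $m$ and
$x$, and then translating by $z=-x$,
\begin{align}
r\,\P(0\con u)
&\ge p\sum_x G(x-u)\,\P(x\in\Gamma_0,\ x+b\ncon0)\nonumber\\
&=p\sum_z G(u+z)\,\P(0\in\Gamma_z,\ b\ncon z).\label{last}
\end{align}

Now put $K=\Gamma_0\cup\Gamma_b$. The event in (\ref{last}) occurs if
$0\ncon b$ and $\Gamma_z$ enters $K$ at $0$. Reversing the steps of the walk
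shows that
\[
\P_z(X\mbox{ enters $K$ at }0)
=\sum_{n\ge0}\P_0\bigl(X(n)=z,\ X(1),\dots,X(n)\notin K\bigr).
\]
Each term can only decrease if $X$ is required to avoid $K$ at all positive
times. Multiply by $\one_{\{0\ncon b\}}$, which is determined by $\Gamma_0$
and $\Gamma_b$, and take expectations. By (\ref{harm}),
\[
\P(0\in\Gamma_z,\ b\ncon z)\ \ge\ \sum_{n\ge0}\P\bigl(A_b,\ Z(n)=z\bigr).
\]
Substituting this into (\ref{last}) proves the lemma, with $c_b=p/r$.
\end{pf}

\section{The components and their ends}\label{shape}

Everything needed for the main theorem is now in place.

\begin{thm}\label{number}
For $d=2,3,4$ the forest with law $\mu$ is almost surely connected. For
$d\ge5$ it almost surely has infinitely many components, and there are
constants $0<c(d)\le C(d)<\infty$ such that for all $v\ne w$,
\[
c(d)\,|v-w|^{4-d}\le\P(v\con w)\le C(d)\,|v-w|^{4-d}.
\]
\end{thm}

\begin{pf}
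Let $d=2$, and take $v,w\in B_R$ and $n>R$. Apply Lemma~\ref{hit} to $B_n$,
with root $a=b=w$ and $\Lambda=B_R$. The tree joins $v$ to $w$ inside $B_R$
with at least the probability that SRW from $v$ hits $w$ before leaving
$B_R$. This bound passes to $\mu$, and by recurrence it tends to $1$ as
$R\to\infty$. So the forest is connected.

Let $d\ge3$, and suppose that the forest is disconnected with positive
probability. By Lemma~\ref{arms}, fix $b$ with $q=\P(A_b)>0$. Since
$\E|Z(n)|^2=n$, Markov's inequality gives
\[
\P\bigl(A_b,\ |Z(n)|^2\le 2n/q\bigr)\ge q/2\qquad(n\ge1).
\]
On this event $G(u+Z(n))\ge c\,(|u|+\sqrt n\,)^{2-d}$ by (\ref{green}), with
$c$ independent of $u$ and $n$. Lemma~\ref{first} now yields (\ref{main}).
For $d=3,4$ the right side of (\ref{main}) is infinite. This is a
contradiction, so the forest is almost surely connected in these dimensions.

Let $d\ge5$ and $u\ne0$. By (\ref{join}), (\ref{visit}) and (\ref{green}),
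\[
\P(0\con u)\le\sum_xG(x)\,G(x-u)
\le C\sum_{s\ge1}s^{d-1}s^{2-d}(s+|u|)^{2-d}\le C\,|u|^{4-d}.
\]
For the middle inequality, use the symmetry $x\mapsto u-x$ to restrict to
$|x|\le|x-u|$, where $|x-u|\ge(|x|+|u|)/3$, and group together the $x$ with
$s-1\le|x|<s$. It follows that $k$ vertices placed far enough apart lie in
$k$ different trees with probability as near to $1$ as desired. Since $k$ is
arbitrary, there are almost surely infinitely many trees. In particular
(\ref{main}) holds, and its terms with $n\le|u|^2$ give
$\P(0\con u)\ge c\,|u|^{4-d}$. Translation invariance completes the proof.
\end{pf}

It remains to count the ends.

\begin{thm}\label{ends}
Almost surely, the tree has one end when $d=2,3,4$, and each tree has one or
two ends when $d\ge5$.
\end{thm}

\begin{pf}
Let $d=2$. The edges dual to those missing from a spanning tree of $B_n$
form a spanning tree of the planar dual of $B_n$, and this correspondence is
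a bijection. The dual of $B_n$ is a wired box in the dual lattice. By
Theorem~\ref{limit}, the dual of a sample from $\mu$ therefore has law $\mu$
on the dual lattice, so it is connected by Theorem~\ref{number}. A doubly
infinite self-avoiding path in the original tree would disconnect it. Hence
there is only one end.

Let $d\ge3$, and let $S$ be the set of vertices that lie in the futures of
infinitely many vertices. Call $y$ a {\em child} of $x$ if the arrow of $y$
points to $x$. Each vertex of $S$ has at least one child in $S$. By
translation invariance, the expected number of children of $0$ in $S$ is
\[
\sum_{y\sim0}\P(y\in S,\ y\mbox{ is a child of }0)
=\sum_{y\sim0}\P(0\in S,\ 0\mbox{ is a child of }{-y})=\P(0\in S).
\]
So almost surely each vertex of $S$ has exactly one child in $S$.

No arrow leads out of $S$. If $x,y\in S$ are in the same tree, then one of
them is in the future of the other, since otherwise the first common vertex
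of their futures would have two children in $S$. Thus $S$ meets each tree in
nothing or in a single doubly infinite path. An infinite self-avoiding path
from $v$ other than $\Gamma_v$ takes some step against an arrow. All its
later steps must also go against arrows, so it eventually runs backward
along $S$. Consequently each tree has at most two ends, and has just one if
it misses $S$.

For $d=3,4$ there is only one tree, so by (\ref{visit}),
\[
\P(x,y\in S)\le\P(x\in\Gamma_y)+\P(y\in\Gamma_x)\le2\,G(x-y).
\]
For distinct vertices $x_1,\dots,x_k$, inclusion-exclusion then gives
\[
1\ge\P(x_i\in S\mbox{ for some }i)
\ge k\,\P(0\in S)-2\sum_{i<j}G(x_i-x_j).
\]
Moving the vertices apart shows that $\P(0\in S)\le1/k$ for every $k$. So
$S$ is almost surely empty, and the tree has one end.
\end{pf}

\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.8ex}

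Benjamini, I., Kesten, H., Peres, Y. and Schramm, O. (2004). Geometry of the
uniform spanning forest: transitions in dimensions $4,8,12,\dots$
{\em Ann. of Math.} {\bf 160}, 465--491.

Benjamini, I., Lyons, R., Peres, Y. and Schramm, O. (2001). Uniform spanning
forests. {\em Ann. Probab.} {\bf 29}, 1--65.

Burton, R. and Pemantle, R. (1993). Local characteristics, entropy and limit
theorems for spanning trees and domino tilings via transfer-impedances.
{\em Ann. Probab.} {\bf 21}, 1329--1371.

Cai, G. (2026). A quadratic ancestor inequality for spanning trees.
Preprint, arXiv:2610.22180.

Hutchcroft, T. (2016). Wired cycle-breaking dynamics for uniform spanning
forests. {\em Ann. Probab.} {\bf 44}, 3879--3892.

Lawler, G. F. (1991). {\em Intersections of Random Walks.} Birkh\"auser,
Boston.

Lawler, G. F. and Limic, V. (2010). {\em Random Walk: A Modern
Introduction.} Cambridge University Press.

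Lawler, G. F., Sun, X. and Wu, W. (2019). Four-dimensional loop-erased
random walk. {\em Ann. Probab.} {\bf 47}; arXiv:1608.02987.

Lyons, R. and Peres, Y. (2016). {\em Probability on Trees and Networks.}
Cambridge University Press.

Lyons, R., Peres, Y. and Schramm, O. (2003). Markov chain intersections and
the loop-erased walk. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 39}, 779--791.

Pemantle, R. (1991). Choosing a spanning tree for the integer lattice
uniformly. {\em Ann. Probab.} {\bf 19}, 1559--1574; arXiv:math/0404043.

Pitman, J. and Tang, W. (2018). Tree formulas, mean first passage times and
Kemeny's constant of a Markov chain. {\em Bernoulli} {\bf 24}, 1942--1972.

Wilson, D. B. (1996). Generating random spanning trees more quickly than the
cover time. {\em Proceedings of the 28th Annual ACM Symposium on the Theory
of Computing}, 296--303.

\endgroup

\end{document}
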